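\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\C}{\mathbb C}
\newcommand{\g}{\mathfrak g}
\newcommand{\fl}{\mathfrak l}
\newcommand{\fb}{\mathfrak b}
\newcommand{\fc}{\mathfrak c}
\newcommand{\fz}{\mathfrak z}
\newcommand{\fn}{\mathfrak n}
\newcommand{\FF}{\mathcal F}
\newcommand{\PP}{\mathcal P}
\newcommand{\SL}{\operatorname{SL}}
\newcommand{\Ad}{\operatorname{Ad}}
\newcommand{\rank}{\operatorname{rank}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\ggm}{G/\Gamma}

\title[Bounded trajectories on expanding manifolds]{Hyperplane games and bounded trajectories on expanding manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

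\begin{document}

\begin{abstract}
Kleinbock and Weiss showed that, on any orbit of an expanding subgroup, the points with bounded trajectory under a homogeneous flow form a winning set for a game which depends on the flow. We prove that this set is hyperplane absolute winning. The subgroup may be replaced by any analytic manifold along which the cusp vectors grow faster than polynomially. For diagonalizable flows on $\SL_k(\R)/\SL_k(\Z)$ we determine exactly which analytic manifolds have the winning property at every base point.
\end{abstract}
\maketitle

\section{Introduction}

Let $\Gamma$ be a lattice in a Lie group $G$, let $F=\{g_t:t\in\R\}$ be a one-parameter subgroup, and put $F^+=\{g_t:t\ge0\}$. We write $E(F,\infty)$ for the set of points of $\ggm$ whose $F$-orbit is bounded, and $E(F,Z)$ for the set of those whose orbit closure misses $Z$. The same notation is used for $F^+$. The group $F$ is \emph{quasiunipotent} if the spectrum of $\Ad g_1$ lies on the unit circle, and \emph{absolutely non-quasiunipotent} if the flow has no nontrivial quasiunipotent factor. In the latter case the exceptional sets are \emph{thick}, that is, of full Hausdorff dimension in every open set. For $E(F,\infty)$ this was proved by Kleinbock and Margulis \cite{KM}, after work of Dani \cite{D}. For $E(F,\infty)\cap E(F,Z)$ with $Z$ countable it was proved by Kleinbock and Weiss \cite{KW}. These results settled two conjectures of Margulis.

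Until Theorem \ref{general}, let $G$ be connected, semisimple, centerfree and without compact factors, and let $\Gamma$ be irreducible and non-uniform. Then $G$ acts on the exterior algebra $V=\bigwedge\g$ of its Lie algebra. Write $V=V^>\oplus V^0\oplus V^<$ according to whether the eigenvalues of $g_1$ have modulus greater than, equal to or less than $1$. A proper parabolic subgroup $P$ determines, up to a scalar, a vector $p_P\in V$ representing the Lie algebra of its unipotent radical. The cusps of $\ggm$ are described by a discrete set $\PP$ of such vectors, recalled in \S\ref{cc}. A set $H\subset G$ is \emph{$(F^+,\Gamma)$-expanding} if
\[
Hp\not\subset V^0\oplus V^<\qquad\text{for all }p\in G\PP.
\]
For non-quasiunipotent $F$, the expanding horospherical subgroup $H^+$ is an example \cite[Proposition 4.4]{KW}. The main theorem of Kleinbock and Weiss \cite[Theorem 4.2]{KW} concerns an expanding subgroup $H\subset H^+$ normalized by $F$. It says that for every $y\in\ggm$ the set
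\begin{equation}\label{efh}
\{h\in H: hy\in E(F^+,\infty)\}
\end{equation}
is winning for a modified Schmidt game. That game is built from $F$, so the theorem does not allow one to intersect the sets coming from different flows.

The \emph{hyperplane absolute winning} (HAW) sets of \cite{BFKRW} have no such drawback. They are defined on any manifold, they are thick, and their class is closed under countable intersections. An, Guan and Kleinbock \cite{AGK} conjectured that for $\Ad$-diagonalizable $F$ the set $E(F,\infty)$ is HAW, and so is \eqref{efh} with $H=H^+$. Both conjectures were recently proved by Wu \cite{W2}, following \cite{BNY1,W1}. Datta and Shao \cite{DS}, extending \cite{BNY2}, proved that weighted badly approximable vectors are HAW on nondegenerate analytic submanifolds of $\R^n$, and on affine subspaces satisfying a Diophantine condition. These results cover neither flows with Jordan blocks nor general expanding subgroups. Our first theorem covers both.

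\begin{thm}\label{subgroups}
Let $F$ be any one-parameter subgroup and $H$ any connected $(F^+,\Gamma)$-expanding Lie subgroup of $G$. Then for every $y\in\ggm$ the set \eqref{efh} is HAW in $H$.
\end{thm}

Here $H$ need not lie in $H^+$ or be normalized by $F$. In fact it need not be a group. Let $M$ be a connected real analytic manifold and $\varphi:M\to G$ an analytic map. Put
\[
E_\varphi=\{x\in M:\varphi(x)\Gamma\in E(F^+,\infty)\},\qquad
D(t)=\inf_{p\in\PP}\ \sup_{x\in\Omega}|g_t\varphi(x)p|,
\]
where $\Omega\subset M$ is compact with nonempty interior. The matrix coefficients of $\varphi$ span a finite-dimensional space of analytic functions, so changing $\Omega$ changes $D$ by a bounded factor. In particular $E_\varphi$ is empty unless $\inf_{t\ge0}D(t)>0$. Our main result goes in the opposite direction.

\begin{thm}\label{growth}
If $\log D(t)/\log t\to\infty$ as $t\to\infty$, then $E_\varphi$ is HAW in $M$.
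\end{thm}

There is no absolute constant $A$ for which the hypothesis $D(t)\gg t^A$ would suffice. Also, $E_\varphi$ can be a single point of a line, even for a diagonal flow. Both examples are given in \S\ref{concl}.

For diagonalizable flows the expansion hypothesis of Theorem \ref{subgroups} can be weakened to the absence of contraction. Call $\varphi$ \emph{semistable} if there is no maximal parabolic subgroup $P$ of $G$ with $\varphi(M)p_P\subset V^<$.

\begin{thm}\label{semistable}
Let $F$ be $\Ad$-diagonalizable over $\C$.
\begin{itemize}
\item[(a)] If $\varphi$ is semistable, then $\{x\in M:\varphi(x)y\in E(F^+,\infty)\}$ is HAW for every $y\in\ggm$.
\item[(b)] Suppose that $\rank_\R G=1$ or $\rank_\Q G=\rank_\R G$. If $\varphi$ is not semistable, then this set is empty for some $y$.
\end{itemize}
\end{thm}

Thus on $\SL_k(\R)/\SL_k(\Z)$ semistability is necessary and sufficient. On the whole homogeneous space we obtain the HAW property for every flow for which it can possibly hold.

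\begin{thm}\label{general}
Let $\Gamma$ be a lattice in a connected Lie group $G$.
\begin{itemize}
\item[(a)] For any one-parameter subgroup $F$, the set $E(F,\infty)$ is HAW if and only if it is thick.
\item[(b)] If $F_1,F_2,\dots$ are nontrivial and absolutely non-quasiunipotent, and $Z\subset\ggm$ is countable, then $\bigcap_j\big(E(F_j,\infty)\cap E(F_j,Z)\big)$ is HAW.
\end{itemize}
\end{thm}

Here is the idea of the proof. For a single time $t$, the non-divergence argument of \cite{KM2} lets Alice keep $g_t\varphi(x)\Gamma$ in a compact set by making boundedly many moves. The difficulty is that unboundedly many $t$ might need a move at the same scale. We show that, once certain much cheaper moves have been made, the moves for time $t$ are needed only near a bounded number of \emph{critical scales}. We then show that the critical scales of different times do not pile up. A hierarchy of auxiliary conditions already appears in \cite{BNY1,BNY2,W2}, where it comes from explicit diagonal matrices. Ours comes from a flag of rational subspaces of $\g$ which is chosen during the game. The device of adjoining a derivative as an extra coordinate is from \cite{BKM}, and the treatment of almost invariant integer vectors is in the spirit of \cite{LMMS}.

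The paper is organized as follows. The game is described in \S\ref{games}. Compactness criteria and non-divergence occupy \S\ref{cc}, and \S\ref{exp} deals with expanding and semistable maps. Critical scales are introduced in \S\ref{crit} and counted in \S\ref{winning}, where Theorems \ref{growth} and \ref{semistable}(a) are proved. Theorem \ref{general} is deduced in \S\ref{gen}. The last section contains Diophantine applications and examples.

\section{Games}\label{games}

The \emph{hyperplane potential game} on an open set $U\subset\R^d$ has parameters $0<\beta<1$ and $\tau>0$, and a target $S\subset U$. Bob chooses nested closed balls in $U$, each of radius at least $\beta$ times the previous radius. After a ball of radius $r$, Alice \emph{deletes} the $\rho_i$-neighborhoods of countably many hyperplanes, where $\sum\rho_i^\tau\le(\beta r)^\tau$. If the radii do not tend to $0$, she wins. Otherwise the balls shrink to a point, the \emph{outcome}, and she wins if it is deleted or belongs to $S$. By \cite[Theorem C.8]{FSU}, $S$ is HAW if and only if she can win for all $\beta,\tau$. We take this as the definition. The property is invariant under diffeomorphisms, and on manifolds it is defined through charts \cite{BFKRW,KW2}.

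Since Alice can wait, the property is local. We therefore work inside a small closed ball $U_0$, and with balls of sufficiently small radius. For large $n$, \emph{stage $n$} is the first turn at which the radius is at most $e^{-n}$. The ball at that turn is denoted by $B_n$, and its radius is at least $\beta e^{-n}$.

Implied constants may depend on $G,\Gamma,F,\varphi,U_0,\beta,\tau$. They do not depend on Bob's moves or on the parameters $t,s,\ell,h,Q$ used below. We write $|\cdot|$ for Euclidean norms and $\|f\|_B=\sup_B|f|$.

Let $\FF$ be a finite-dimensional space of analytic functions on a connected neighborhood of $U_0$. An \emph{$\FF$-map} is a map to a Euclidean space whose coordinates lie in $\FF$. By compactness there is $b\ge1$ such that the norms $\max_{|\alpha|\le b}|\partial^\alpha f(x)|$ on $\FF$, for $x\in U_0$, are uniformly equivalent. Hence Taylor's formula gives, for a ball $B$ of radius $r$ and any $x\in B$,
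\begin{equation}\label{taylor}
\|f\|_B\asymp\max_{|\alpha|\le b}r^{|\alpha|}|\partial^\alpha f(x)|\asymp\max_{|\alpha|\le b+1}r^{|\alpha|}|\partial^\alpha f(x)|.
\end{equation}
Consequently, for an $\FF$-map $f$ and a ball $B'\subset B$ of radius $r'$,
\begin{equation}\label{bern}
\|df\|_B\ll r^{-1}\|f\|_B,\qquad \|f\|_{B'}\gg(r'/r)^b\|f\|_B.
\end{equation}

The next lemma lets Alice avoid small values of $\FF$-maps; compare the levelset game of \cite{FKMS}.

\begin{lem}\label{protect}
There are $\theta,\epsilon>0$ with the following property. Suppose that at each stage Alice names countably many pairs $(f,h)$, where $f$ is an $\FF$-map and $h>0$, with $\sum e^{-\theta h}\le\epsilon$. Then she can play so that the outcome $x$, unless it is deleted, satisfies
\begin{equation}\label{req}
|f(x)|\ge e^{-h}\|f\|_{B_n}
\end{equation}
for every $n$ and every pair $(f,h)$ named at stage $n$.
\end{lem}

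\begin{proof}
Consider a pair named at stage $n$. Taking the inner product with a suitable unit vector, we may assume that $f$ is scalar. Rescale so that $B_n$ has radius $1$ and $\|f\|_{B_n}=1$. Put $k=\lfloor h/(5\cdot2^b)\rfloor$, which is large when $\epsilon$ is small. Let $z_m$ and $r_m$ be the center and radius of $B_m$. At each stage $m\in[n,n+h]$, for each $g=\partial^\alpha f$ with $|\alpha|<b$ and $\nabla g(z_m)\ne0$, Alice deletes the $e^{-k}r_m$-neighborhood of the hyperplane
\[
\{y: g(z_m)+\nabla g(z_m)\cdot(y-z_m)=0\}.
\]
Let $\theta=\tau/(10\cdot 2^b)$. The pair contributes $O(e^{-2\theta h})r_m^\tau$ to the sum $\sum\rho_i^\tau$ at stage $m$. All pairs together contribute $\ll\sum_{n\le m}e^{-\theta(m-n)}\epsilon\,r_m^\tau$. One turn accounts for boundedly many stages, so the moves are legal for small $\epsilon$.

Suppose that $x$ is not deleted and that $|\nabla g(x)|\ge e^{-a}$, where $a$ is an integer with $0\le a\le h-2k$. Take $m=n+a+2k$. The second derivatives of $g$ are bounded by \eqref{taylor}, so
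\[
|g(x)|\ge\tfrac12e^{-a-k}r_m-O(r_m^2)\ge e^{-2a-4k}.
\]
By \eqref{taylor}, some derivative of $f$ of order $j\le b$ has absolute value at least $e^{-k}$ at $x$. Applying the last estimate $j$ times gives $|f(x)|\ge e^{-(5\cdot2^j-4)k}\ge e^{-h}$.
\end{proof}

We call $e^{-\theta h}$ the \emph{cost} of the pair. From now on we consider only outcomes which are not deleted. The lemma shows that the complement of the zero set of a nonzero analytic function is HAW. We may therefore remove finitely many such zero sets from $M$ before choosing $U_0$.

\section{Compactness criteria and non-divergence}\label{cc}

We identify $G$ with $\Ad G$, put $N=\dim\g$, and give $V$ the norm induced by a Euclidean structure on $\g$. The Killing form is $\kappa$, and $\perp$ always refers to $\kappa$. In a chart of $M$ put
\[
\psi_t=g_t\varphi,\qquad \omega=\varphi^{-1}d\varphi,\qquad X_t=\psi_t\omega=d\psi_t\,\psi_t^{-1}.
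\]
Thus $\omega(x)$ and $X_t(x)$ are $d$-tuples of elements of $\g$. We drop the index $t$ when it is fixed. Let $\FF$ consist of the polynomials of degree at most $N$ in the entries of $\varphi$ and $\omega$.

\subsection{Rank one spaces}\label{rk1}
If $\rank_\R G=1$, we take for $\PP$ the discrete set given by \cite[Proposition 3.1]{KW}. It is a finite union of $\Gamma$-orbits of vectors $p_P$, with two properties. A set $K\subset G$ has bounded image in $\ggm$ if and only if $\inf\{|gp|:g\in K,\,p\in\PP\}>0$. There is $\varepsilon_0>0$ such that, for each $g$, at most one $p\in\PP$ up to sign has $|gp|<\varepsilon_0$.

\subsection{Arithmetic spaces}
In higher rank, Margulis' arithmeticity theorem provides a $\Q$-structure on $\g$. Fix a lattice $\g_\Z\subset\g_\Q$ closed under brackets, and put $V_\Z=\bigwedge\g_\Z$. After passing to a subgroup of finite index, which affects none of our statements, $\Gamma$ preserves $\g_\Z$. For a rational subspace $W\subset\g$, let $p_W\in V_\Z$ be the wedge product of a basis of $W\cap\g_\Z$, with $p_{\{0\}}=1$. Call $W$ \emph{cuspidal} if it is the Lie algebra of the unipotent radical of a maximal $\Q$-parabolic subgroup. Then $\PP=\{\pm p_W:W\text{ cuspidal}\}$.

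By Mahler's criterion, a set of points $g\Gamma$ is bounded if and only if the nonzero vectors of the lattices $g\g_\Z$ stay away from $0$. We also need two results of Tomanov and Weiss \cite{TW}; see \cite[Propositions 3.2, 3.4 and 3.5]{KW}.
\begin{itemize}
\item[(C1)] For each $\varepsilon>0$, the points $g\Gamma$ for which no cuspidal subspace is spanned by vectors $\xi\in\g_\Z$ with $|g\xi|<\varepsilon$ form a bounded set.
\item[(C2)] There is $\varepsilon_0>0$ such that, for each $g$, the span of the vectors $\xi\in\g_\Z$ with $|g\xi|<\varepsilon_0$ contains at most $\rank_\Q G$ cuspidal subspaces.
\end{itemize}

\subsection{Non-divergence}
We stay in the arithmetic case. A \emph{system} on a rational subspace $E\subset\g$ is a family of injective linear maps $\pi(x)$ from $E$ to a Euclidean space, such that $c_W(x)=\pi(x)p_W$ is an $\FF$-map for every rational $W\subset E$. For example, $\psi$ is a system on $\g$. Put
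\[
m_\pi(B)=\min_W\|c_W\|_B.
\]
The minimum is attained by discreteness, and $0<m_\pi(B)\le1$ because $W=\{0\}$ is allowed. A subspace attaining it is a \emph{minimizer} on $B$.

Let $B_s\supset B_{s+1}\supset\cdots$ be balls shrinking to $x$, with the ratios of consecutive radii bounded below. Fix $h>0$ and put $m=m_\pi(B_s)$. Start with the empty chain $\mathcal C_{s-1}$. For $n\ge s$, extend $\mathcal C_{n-1}$ to a maximal chain $\mathcal C_n$ in the set $\{W:\|c_W\|_{B_n}\le m\}$, ordered by inclusion. When $W$ joins the chain at stage $n$, we say that $\pi$ makes the \emph{request} \eqref{req} with $f=c_W$. There are at most $N+1$ requests in all, and each is known at the stage when it is made.

The following lemma is a form of the argument of Kleinbock and Margulis \cite{KM2}. For non-divergence relative to a minimizing subspace see also \cite{S}.

\begin{lem}\label{nondiv}
Suppose that all requests are met, and let $W_*$ be a minimizer on $B_s$. Then
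\[
|c_W(x)|\gg e^{-(N+2)h}m\qquad\text{and}\qquad|\pi(x)\xi|\gg e^{-(N+2)h}
\]
for all rational $W\subset E$ and all $\xi\in(E\cap\g_\Z)\smallsetminus W_*$.
\end{lem}

\begin{proof}
Put $c(W)=|c_W(x)|/m$, and let $C_1\subset\dots\subset C_k$ be the final chain. Then $c(C_i)\le1$. If $C_i$ joined at stage $n>s$, then $\|c_{C_i}\|_{B_{n-1}}>m$ by maximality. If it joined at stage $s$, then $\|c_{C_i}\|_{B_s}=m$. In either case \eqref{bern} and \eqref{req} give $c(C_i)\gg e^{-h}$. Any other $W$ which is comparable with all the $C_i$ has $\|c_W\|_{B_n}>m$ for every $n$, so $c(W)\ge1$.

Now let $W$ be arbitrary and put $C_{k+1}=E$. Submodularity of covolumes \cite[Lemma 5.6]{EMM} and the bound $c(C_i)\le1$ give
\[
c(W\cap C_{i+1})\ge c(W\cap C_i)\,c\big((W\cap C_{i+1})+C_i\big).
\]
So $c(W)$ is at least a product of $k+1\le N+2$ values of $c$ on subspaces comparable with the whole chain. This is the first estimate. The second follows from it, since $c(W_*+\R\xi)\le|\pi(x)\xi|$.
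\end{proof}

\begin{lem}\label{typical}
Let a ball $B$, a system $\pi$ and at most $N+1$ $\FF$-maps $f_i$ be given. There is $x\in B$ such that $|f_i(x)|\gg\|f_i\|_B$ for all $i$, and the conclusions of Lemma \ref{nondiv} hold with $B_s=B$ and $h=O(1)$.
\end{lem}

We call such a point \emph{typical} for $\pi$ and the $f_i$.

\begin{proof}
By \eqref{bern} there is $\beta_0>0$ such that, for any $\FF$-map $f$, any ball $B'$ contains a ball with $\beta_0$ times its radius on which $|f|\ge\frac12\|f\|_{B'}$. Choose nested balls with ratio $\beta_0$, starting with $B$. Keep a queue which initially holds the $f_i$, and append $c_W$ when $W$ joins the chain. At each step remove the first map from the queue, if there is one, and choose the next ball for it as above. Every map waits boundedly many steps, so \eqref{bern} and Lemma \ref{nondiv} give the result at the limit point.
\end{proof}

Put $D_\psi(B)=\inf_{p\in\PP}\|\psi p\|_B$.

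\begin{lem}\label{cusp}
There are constants $D_0,c_0>0$ such that $D_\psi(B)\ge D_0$ implies $m_\psi(B)\ge c_0$.
\end{lem}

\begin{proof}
Let $\pi=\varepsilon^{-1}\psi$ and let $W_*$ be a minimizer for $\pi$ on $B$. At a typical point, $|c_W(x)|\gg|c_{W_*}(x)|$ for all $W$. By Minkowski's second theorem, $W_*$ is then spanned by integer vectors with $|\psi(x)\xi|\ll\varepsilon$. Fix $\varepsilon$ so small that (C2) applies. Then $W_*$ contains at most $\rank_\Q G$ cuspidal subspaces $W_i$.

Now take $x$ typical for $\pi$ and the maps $\psi p_{W_i}$. For a fixed $\varepsilon'\in(0,1)$, all integer vectors with $|\psi(x)\xi|<\varepsilon'$ lie in $W_*$. A cuspidal subspace spanned by such vectors would be one of the $W_i$, and would satisfy $D_0\ll|\psi(x)p_{W_i}|\le1$. This is impossible for large $D_0$. By (C1), $\psi(x)\Gamma$ lies in a fixed compact set, and the lemma follows.
\end{proof}

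\section{Expanding and semistable maps}\label{exp}

Write $g_t=k_tu_ta_t$ with commuting factors which are respectively bounded, unipotent and $\R$-diagonalizable \cite[Proposition 4.1]{KW}. Dropping $k_t$ changes neither the hypotheses nor the conclusions of our theorems, so we assume that $g_t=u_ta_t$. Write $a_t=\exp(tY_F)$. If $Y_F\ne0$, let $\lambda_0$ be its least positive eigenvalue on $V$. Let $\Pi^>$ and $\Pi^0$ be the projections onto $V^>$ and $V^0$. A base point $y=g\Gamma$ is handled by replacing $\varphi$ with $\varphi g$, which preserves both expansion and semistability.

\begin{lem}\label{expgrowth}
If $\varphi(M)$ is $(F^+,\Gamma)$-expanding, then $D(t)\gg e^{\lambda_0t/2}$.
\end{lem}

\begin{proof}
By analyticity, $\|\Pi^>\varphi p\|_\Omega>0$ for $p\in G\PP$. The projectivization of $G\PP$ is a finite union of flag manifolds, hence compact. So $\|\Pi^>\varphi p\|_\Omega\gg|p|\gg1$ for $p\in\PP$. Finally, $|g_tv|\gg e^{\lambda_0t/2}|\Pi^>v|$ for $v\in V$ and $t\ge0$.
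\end{proof}

Hence Theorem \ref{growth} implies Theorem \ref{subgroups}.

\begin{proof}[Proof of Theorem \ref{semistable}(b)]
Suppose that $\varphi(M)p_P\subset V^<$. By the assumption on the rank, $p_P$ is proportional to $gp$ for some $g\in G$ and $p\in\PP$. Then $g_t\varphi(x)gp\to0$ for every $x$, so the trajectory of $\varphi(x)g\Gamma$ diverges.
\end{proof}

In the rest of this section $g_t=a_t$ is nontrivial and $\varphi$ is semistable. The next lemma is an instance of Kempf's instability theory \cite{Ke}, which was applied to expanding translates by Yang \cite{Y}. We include the argument.

\begin{lem}\label{kempf}
Let $v\neq0$ be a vector in a finite-dimensional representation of $G$. Then there is $x\in M$ with $g_t\varphi(x)v\not\to0$ as $t\to\infty$.
\end{lem}

\begin{proof}
Suppose not. For $\R$-diagonalizable $Y\in\g$ put
\[
\mu_v(Y)=-\lim_{t\to\infty}t^{-1}\log|\exp(tY)v|.
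\]
Let $P(Y)$ be the parabolic subgroup of those $g$ for which $\exp(tY)g\exp(-tY)$ is bounded for $t\ge0$. For any vector $w$, conjugating $Y$ by $P(Y)$ does not change $\mu_w(Y)$. On the Lie algebra $\mathfrak a$ of a maximal $\R$-split torus, $\mu_v$ is the minimum of the functions $-\chi$, where $\chi$ runs over the weights occurring in $v$. All such $\mathfrak a$ are conjugate, and there are finitely many sets of weights. So $\mu_v$ attains a maximum on $\{\kappa(Y,Y)=1\}$, say at $Y_0$, and this maximum is positive. Let $P_i$ be the maximal parabolic subgroups containing $P(Y_0)$.

Fix $x$ and put $Y=\varphi(x)^{-1}Y_F$, so that $\mu_v(Y)>0$. Any two parabolic subgroups contain a common maximal $\R$-split torus. After conjugating $Y$ by $P(Y)$ and $Y_0$ by $P(Y_0)$, both therefore lie in one $\mathfrak a$. For small $\varepsilon>0$,
\[
\mu_v(Y_0)+\varepsilon\mu_v(Y)\le\mu_v(Y_0+\varepsilon Y)\le\mu_v(Y_0)\big(1+\varepsilon\kappa(Y_0,Y)+O(\varepsilon^2)\big).
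\]
Hence $\kappa(Y_0,Y)>0$. The form $-\kappa(Y_0,\cdot)$ is a positive combination of the weights of $\mathfrak a$ on the vectors $p_{P_i}$, since these are positive multiples of the corresponding fundamental weights. So one of these weights is negative on $Y$, which means that $\varphi(x)p_{P_i}\in V^<$. Thus $M$ is covered by finitely many analytic sets $\{x:\varphi(x)p_{P_i}\in V^<\}$. One of them equals $M$, contrary to semistability.
\end{proof}

\begin{lem}\label{smallballs}
If $U_0$ avoids a certain proper analytic subset of $M$, then $\|\psi_tv\|_B\gg|v|$ for all $v\in V$, all $t\ge0$ and all balls $B\subset U_0$ of radius $\gg e^{-\lambda_0t/2b}$.
\end{lem}

\begin{proof}
Let $V_1=\{v:\Pi^>\varphi v\equiv0\}$, and let $V_2$ be a complement. Lemma \ref{kempf}, applied to the top exterior power of $V_1$, shows that $\Pi^0\varphi(x)$ is injective on $V_1$ for $x$ outside a proper analytic set. Let $U_0$ avoid this set, and write $v=v_1+v_2$ with $v_i\in V_i$. By \eqref{bern},
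\[
\|\Pi^>\psi_tv\|_B\gg e^{\lambda_0t/2}\|\Pi^>\varphi v_2\|_{U_0}\gg|v_2|.
\]
Also $\|\Pi^0\psi_tv\|_B\ge c|v_1|-O(|v_2|)$ for a constant $c>0$. The two bounds give the lemma.
\end{proof}

\section{Critical scales}\label{crit}

In this section $\Gamma$ is arithmetic. Fix $t$. For $p\in V$ put $q_p=\psi(\iota_\omega p)$, where $\iota_\omega$ is contraction with the $d$ linear forms $\kappa(\cdot,\omega)$. This is an $\FF$-map with values in $V^d$, and it is linear in $p$. Write $q_W=q_{p_W}$. Then
\begin{equation}\label{q}
|q_W(x)|=\nu_W(x)\,|\psi(x)p_W|,
\end{equation}
where $\nu_W(x)$ is the Hilbert--Schmidt norm of the map $\psi(x)\xi\mapsto\kappa(\xi,\omega(x))$ from $\psi(x)W$ to $\R^d$.

Let $s$ be a stage with $m_\psi(B_s)\ge c_0$, where $c_0>0$ is a fixed constant, and let $\ell$ be large. We construct rational subspaces $\g=W_1\supset W_2\supset\cdots$ as follows. If $\|q_{W_j}\|_{B_s}\le e^s$, put $J=j$ and $\sigma_J=s$, and stop. Otherwise put $\sigma_j=\log\|q_{W_j}\|_{B_s}$, and consider the system
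\[
\pi_j(x)\xi=e^{-\ell/N}\big(\psi(x)\xi,\ e^{2\ell-\sigma_j}\kappa(\xi,\omega(x))\big)\in\g\oplus\R^d
\]
on $W_j$. Let $W_{j+1}$ be a minimizer for $\pi_j$ on $B_s$. By \eqref{q}, for $W\subset W_j$ we have
\begin{equation}\label{lower}
|\pi_jp_W|\ge e^{-\ell}\max\big(|\psi p_W|,\ e^{2\ell-\sigma_j}|q_W|\big).
\end{equation}
Since $m_{\pi_j}(B_s)\le1$, this gives $\|q_{W_{j+1}}\|_{B_s}\le e^{\sigma_j-\ell}$. So $W_{j+1}\ne W_j$, and $J\le N+1$. Moreover
\begin{equation}\label{flag}
\|\psi p_{W_j}\|_{B_s}\le e^\ell,\qquad\|q_{W_j}\|_{B_s}\le e^{\sigma_j}\qquad(1\le j\le J).
\end{equation}

Let $Q$ be a large constant, to be fixed in the next proof. The \emph{task} $(t,s,\ell)$ consists of the requests made from stage $s$ on by the systems $\psi,\pi_1,\dots,\pi_{J-1}$, with $h=\ell/Q$. It contains at most $(N+1)^2$ requests, and it is \emph{completed} if all of them are met. We call $\ell$ its \emph{level}. Its set of \emph{critical scales} is
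\[
\Sigma=\{\sigma_1,\dots,\sigma_J\}\subset[s,\infty).
\]
This set contains $s$ and is known to Alice at stage $s$. Levels are always assumed to exceed a constant depending on $Q$ and $c_0$.

We first show that short integer vectors hardly vary between critical scales.

\begin{lem}\label{frozen}
Suppose that the task $(t,s,\ell)$ is completed, and let $x$ be the outcome.
\begin{itemize}
\item[(i)] $|\psi(x)p|\ge e^{-\ell}$ for all nonzero $p\in V_\Z$.
\item[(ii)] Let $s\le n\le n'$ and $\dist([n,n'],\Sigma)\ge\rho\ge4\ell$. If $p\in V_\Z$ and $\|\psi p\|_{B_{n'}}\le e^{\ell/Q}$, then
\[
|\psi(y)p-\psi(x)p|\le e^{2\ell-\rho}\qquad\text{for all }y\in B_n.
\]
\end{itemize}
\end{lem}

\begin{proof}
By Lemma \ref{nondiv}, the nonzero vectors of $\psi(x)\g_\Z$ have length at least $e^{-O(h)}$. This lattice has constant covolume. Taking exterior products of a reduced basis and dualizing, we find a basis $\mathcal B$ of the dual lattice of $V_\Z$ such that $|\eta\circ\psi(x)^{-1}|\le e^{O(h)}$ for $\eta\in\mathcal B$. This proves (i) when $Q$ is large.

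Let $p$ be as in (ii), and let $\Delta$ be the discriminant of $\kappa$ on $\g_\Z$. For $\eta\in V^*$ define $\xi_\eta\in\g$ by
\[
\kappa(\xi_\eta,Y)=\Delta\,\eta(Yp)\qquad(Y\in\g).
\]
Then $\xi_\eta\in\g_\Z$ for $\eta\in\mathcal B$. By the invariance of $\kappa$, at every point of $U_0$ we have
\begin{equation}\label{xi}
|\psi\xi_\eta|\ll|\eta\circ\psi^{-1}|\,|\psi p|,\qquad
\kappa(\xi_\eta,\omega)=\Delta\,(\eta\circ\psi^{-1})\big(d(\psi p)\big).
\end{equation}
Let $j$ be the largest index for which $W_j$ contains all the $\xi_\eta$. We claim that $\sigma_j\le n-\rho$. This is clear if $j=J$. If $j<J$, then $\xi_\eta\in W_j\smallsetminus W_{j+1}$ for some $\eta\in\mathcal B$. Lemma \ref{nondiv}, together with \eqref{xi} and \eqref{bern}, gives
\[
e^{-O(h)}\le|\pi_j(x)\xi_\eta|\le e^{-\ell/N+O(h)}\max\big(1,\,e^{2\ell-\sigma_j+n'}\big).
\]
Fix $Q$ so large that this forces $\sigma_j\le n'+2\ell$. Since $\sigma_j$ is at distance at least $\rho$ from $[n,n']$, the claim follows.

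We have $n-s\ge4\ell$. So (i), \eqref{flag} and \eqref{bern} imply that $|\psi p_{W_j}|\ge\frac12e^{-\ell}$ on $B_n$. Then \eqref{q} gives $\nu_{W_j}\le2e^{\sigma_j+\ell}$ there. Every $\xi_\eta$ lies in $W_j$, so \eqref{xi} yields
\[
|d(\psi p)|\ll\nu_{W_j}|\psi p|\ll e^{n+\ell-\rho}|\psi p|\qquad\text{on }B_n.
\]
By Gronwall's inequality on the segment from $x$ to $y$, we obtain $|\psi(y)p-\psi(x)p|\ll e^{\ell-\rho+h}$. This proves (ii).
\end{proof}

\begin{lem}\label{auto}
There is a constant $A$ with the following property. Suppose that the task $(t,s,\ell)$ is completed, and let $\Sigma$ be its set of critical scales. Then every request of the task $(t,s,\ell/Q)$ made at a stage $n$ with $\dist(n,\Sigma)\ge A\ell$ is met.
\end{lem}

\begin{proof}
Put $\ell'=\ell/Q$, and use primes for the data of the second task. Let $c_W$ be the map in the request. It suffices to show that $|c_W(x)|\ge\frac12\|c_W\|_{B_n}$. Since $\|c_W\|_{B_n}\le1$, we have $\|\psi p_W\|_{B_n}\le e^{\ell'}$ by \eqref{lower}. Lemma \ref{frozen} now shows that $\psi p_W$ has oscillation $\ll e^{(2-A)\ell}$ on $B_n$, and that $|c_W(x)|\ge e^{-2\ell}$. For large $A$ this settles the requests of the system $\psi$.

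Consider the system $\pi'_j$, and put $w=\psi p_{W'_j}$ and $q=e^{-\sigma'_j}q_{W'_j}$. For $\zeta=\psi\xi$ with $\xi\in W'_j$ we have $\zeta\wedge q=e^{-\sigma'_j}\kappa(\xi,\omega)w$. Hence $\pi'_j=\Theta\psi$ on $W'_j$, where $\Theta(y):\g\to\g\oplus\R^d$ is given by
\[
\Theta(y)\zeta=e^{-\ell'/N}\Big(\zeta,\ e^{2\ell'}\,\frac{\langle\zeta\wedge q(y),w(y)\rangle}{|w(y)|^2}\Big).
\]
By \eqref{flag}, $w$ and $q$ have norm at most $e^\ell$ on $B_s$. Since $n-s\ge A\ell$, their oscillation on $B_n$ is $\ll e^{(1-A)\ell}$ by \eqref{bern}. Also $|w(x)|\ge e^{-\ell}$. So on $B_n$ the map $\Theta$ has norm at most $e^{O(\ell)}$ and oscillation at most $e^{O(\ell)-A\ell}$. The oscillation of $c_W=\Theta(\psi p_W)$ on $B_n$ is therefore at most $e^{O(\ell)-A\ell}$. For large $A$ this is less than $e^{-2\ell}$, as required.
\end{proof}

The winning property now reduces to a count of critical scales. Fix $\delta>0$ and a function $L$ with $L(t)/\log t\to\infty$. Put $s_t=\lceil\delta t\rceil$, and let $\Sigma(t,\ell)$ be the set of critical scales of the task $(t,s_t,\ell)$.

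\begin{prop}\label{criterion}
Let $T$ be a set of large integers, where membership of $t$ may depend on $B_{s_t}$. Suppose that, however Bob plays, $m_{\psi_t}(B_{s_t})\ge c_0$ for $t\in T$, and
\begin{equation}\label{count}
\#\big\{t\in T:\ \ell\le L(t),\ s_t\le n,\ \dist\big(n,\Sigma(t,\ell)\big)\le R\big\}\ll R
\end{equation}
for all $n$, all large $\ell$ and all $R\ge\ell$. Then, at a cost of at most $\epsilon/2$ per stage, Alice can ensure that $\{\psi_t(x)\Gamma:t\in T\}$ is bounded.
\end{prop}

\begin{proof}
Choose a large $\ell_1$ and then a large $t_1$. For $t\in T$ with $t\ge t_1$, consider the tasks $(t,s_t,\ell)$ with $\ell=Q^i\ell_1\le L(t)$ and $i\ge0$. Using Lemma \ref{protect}, Alice meets all requests of the task of highest level. For each of the other tasks, say of level $\ell/Q$, she meets only the requests made at stages within $A\ell$ of $\Sigma(t,\ell)$. By \eqref{count}, her cost at any stage is
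\[
\ll\sum_{t\ge t_1}e^{-\theta L(t)/Q^2}+\sum_{i\ge1}AQ^i\ell_1\,e^{-\theta Q^{i-2}\ell_1}.
\]
This is at most $\epsilon/2$ for suitable $\ell_1$ and $t_1$. By Lemma \ref{auto} and downward induction on $i$, all these tasks are completed. Lemma \ref{frozen}(i) at level $\ell_1$ and Mahler's criterion finish the proof.
\end{proof}

\section{Bounded trajectories are winning}\label{winning}

We now prove Theorems \ref{semistable}(a) and \ref{growth}. It is enough to bound $\psi_t(x)\Gamma$ for large integers $t$. The first two subsections treat the arithmetic case.

\subsection{Semistable maps}
We may assume that $g_t=a_t$ is nontrivial. Take $\delta=\lambda_0/2b$ and $L(t)=\sqrt t$, and let $T$ consist of all large integers. Lemma \ref{smallballs} gives $m_{\psi_t}(B_{s_t})\gg1$, so it remains to prove \eqref{count}.

If $n\le3R$, only $O(R)$ values of $t$ have $s_t\le n$. Assume that $n>3R$, and discard the $O(R)$ values of $t$ with $|s_t-n|\le R$. For each remaining $t$ counted in \eqref{count}, \eqref{flag} and Lemma \ref{smallballs} provide $p_t\in V_\Z$ with
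\[
|p_t|\ll e^\ell,\qquad e^{n-R}\le\|\psi_t(\iota_\omega p_t)\|_{B_{s_t}}\le e^{n+R}.
\]
Consider the seminorms $\mathcal N_t(p)=\|\Pi^>\psi_t(\iota_\omega p)\|_{B_{s_t}}$ on $V$. The components of $\psi_t(\iota_\omega p_t)$ in $V^0\oplus V^<$ are $O(e^\ell)$, so
\[
e^{n-R}\ll\mathcal N_t(p_t)\ll e^{n+R}.
\]
By \eqref{bern} and the choice of $\delta$, we also have $\mathcal N_t\ll e^{-\lambda_0(t'-t)/2}\mathcal N_{t'}$ for $t<t'$.

Let $t_1<\dots<t_k$ be remaining values with consecutive differences at least $CR$. Suppose that $p_{t_i}$ lies in the span of the $p_{t_j}$ with $j>i$. By Cramer's rule the coefficients can be taken of size at most $e^{O(\ell)}$. Then
\[
e^{n-R}\ll\mathcal N_{t_i}(p_{t_i})\ll e^{n+O(R)-\lambda_0CR/2},
\]
which is false for a large constant $C$. So the $p_{t_i}$ are linearly independent, and $k\le\dim V$. This proves \eqref{count}, and Proposition \ref{criterion} applies. \qed

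\subsection{Superpolynomial growth}
Here we locate the critical scales by means of the operator
\[
S_t(x):\g\to\g^d,\qquad Y\mapsto[X_t(x),Y],
\]
which does not involve $\Gamma$.

\begin{lem}\label{singular}
There is a constant $A_1$ with the following property. Let $\ell$ be large, let $B$ be a ball of radius $\asymp e^{-s}$ with $D_\psi(B)\ge e^{A_1\ell}$, and let $\|\psi p_W\|_B\le e^\ell$. Then either $\|q_W\|_B\le e^{s+O(\ell)}$, or $\|q_W\|_B$ is within a factor $e^{O(\ell)}$ of a singular value of $S_t(x)$ for some $x\in B$.
\end{lem}

\begin{proof}
By Lemma \ref{cusp}, at any point $x\in B$ typical for $\psi$ we can write $\psi(x)=g\gamma$, with $\gamma\in\Gamma$ and $g$ in a fixed compact set. Call a rational subspace $E$ \emph{small} if $|\gamma p_E|\le e^{O(\ell)}$ for all such $\gamma$. Equivalently, each $\gamma E$ has an integer basis of length at most $e^{O(\ell)}$.

The subspace $W$ is small. By Cramer's rule, so is $\fl=\{Y\in\g:Yp_W=0\}$. For the same reason, smallness is preserved by a bounded number of intersections, orthogonal complements, brackets and normalizers, all of which commute with $\gamma$. We shall repeatedly use the following fact: an injective linear map, given by an integer matrix of bounded size with entries at most $e^{O(\ell)}$, changes norms by a factor $e^{O(\ell)}$.

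\emph{Step 1: $\fl$ is reductive.} If $\mathfrak q$ is the Lie algebra of an algebraic subgroup, then $\mathfrak q\cap\mathfrak q^\perp$ is the Lie algebra of its unipotent radical. Suppose that $\fn_0=\fl\cap\fl^\perp\ne0$. Define $\fn_{i+1}=\mathfrak q_i\cap\mathfrak q_i^\perp$, where $\mathfrak q_i$ is the normalizer of $\fn_i$. This sequence increases, and within $N$ steps it stabilizes at a small subspace $\fn$. By the theorem of Borel and Tits \cite{BT}, $\fn$ is the Lie algebra of the unipotent radical of a proper $\Q$-parabolic subgroup $P$.

Let $p_i\in\PP$ correspond to the maximal $\Q$-parabolic subgroups containing $P$. The character of $P$ on $p_\fn$ is a combination of its characters on the $p_i$, with coefficients $m_i>0$. There are finitely many $\Gamma$-conjugacy classes of $\Q$-parabolic subgroups, so the Iwasawa decomposition gives
\[
|\gamma p_\fn|\asymp\prod_i|\gamma p_i|^{m_i}
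\]
uniformly in $P$ and $\gamma$. Each factor is $\gg1$, so $|\gamma p_1|\le e^{O(\ell)}$. Taking $x$ typical for $\psi$ and $\psi p_1$, we get $D_\psi(B)\le e^{O(\ell)}$. This is a contradiction if $A_1$ is large.

Thus $\kappa$ is nondegenerate on $\fl$, and $\fl=\fz\oplus\mathfrak s$, where $\mathfrak s=[\fl,\fl]$ is semisimple and the center $\fz=\fl\cap\mathfrak s^\perp$ is diagonalizable over $\C$. Since $W^\perp$ is $\fl$-invariant, $\fb=\mathfrak s\cap W^\perp$ is an ideal of $\mathfrak s$. Let $\fc=\mathfrak s\cap\fb^\perp$ be the complementary ideal. Then
\[
\g=\fl^\perp\oplus\fz\oplus\fb\oplus\fc
\]
is a sum of small subspaces. Write $\omega=\omega_\perp+\omega_\fz+\omega_\fb+\omega_\fc$ accordingly, and put $X_*=\psi\omega_*$.

\emph{Step 2: $X_\perp$ and $X_\fz$ are negligible.} For each weight $\chi$ of $\fz$ on $\g_\C$, let $n_\chi$ be its multiplicity, and let $v_\chi\in V_\C$ represent its weight space. Fix a point $x$ typical for $\psi$, $q_W$ and all the $\psi v_\chi$. From now on everything is evaluated at $x$.

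By \eqref{bern}, $X_\perp\psi p_W=d(\psi p_W)$ has norm $\ll e^{s+\ell}$. The map $Y\mapsto Yp_W$ is injective on $\fl^\perp$, so $|X_\perp|\le e^{s+O(\ell)}$. Next, $\mathfrak s$ annihilates $v_\chi$, and therefore
\[
d(\psi v_\chi)=X_\perp\psi v_\chi+n_\chi\,\chi(\omega_\fz)\,\psi v_\chi.
\]
Since $x$ is typical, the left side has norm $\ll e^s|\psi v_\chi|$. Hence $|\chi(\omega_\fz)|\le e^{s+O(\ell)}$. For $Z\in\fz$, the number $\chi(Z)$ is an eigenvalue of $\operatorname{ad}(\psi Z)$, so
\[
|\kappa(X_\fz,\psi Z)|=\Big|\sum_\chi n_\chi\,\chi(\omega_\fz)\chi(Z)\Big|\le e^{s+O(\ell)}|\psi Z|.
\]
As $\kappa$ is nondegenerate on $\fz$, it follows that $|X_\fz|\le e^{s+O(\ell)}$.

\emph{Step 3: conclusion.} By \eqref{q}, $\|q_W\|_B=e^{O(\ell)}\nu_W$, and $\nu_W$ is the norm of $\kappa(\cdot,X)$ on $\psi W$. The term $X_\fb$ contributes nothing to this map. The contribution of $X_\fc$ has norm $e^{O(\ell)}|X_\fc|$, because $\fc\cap W^\perp=0$. Fix a large constant $C$. If $|X_\fc|\le e^{s+C\ell}$, the first alternative holds. Otherwise $\|q_W\|_B=e^{O(\ell)}|X_\fc|$.

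The operator $S'=[X_\fb+X_\fc,\cdot\,]$ respects the splitting $\g=\psi\fc\oplus\psi\fc^\perp$, whose projections have norm at most $e^{O(\ell)}$. Its restriction to $\psi\fc$ has norm $e^{O(\ell)}|X_\fc|$, because $\fc$ has trivial center. So $S'$ has a singular value of size $e^{O(\ell)}|X_\fc|$. By Step 2, $S_t(x)-S'$ has norm at most $e^{s+O(\ell)}$. For large $C$, therefore, $S_t(x)$ also has a singular value of that size.
\end{proof}

\begin{proof}[Proof of Theorem \ref{growth} in the arithmetic case]
Each exterior power of $S_t(x)$ is a finite sum of terms $t^je^{\lambda t}$, with $\lambda$ real, multiplied by analytic matrix functions of $x$. Remove from $M$ the zero sets of the leading coefficients. The singular values are ratios of the norms of consecutive exterior powers. So, for large $t$ and uniformly on $U_0$, the logarithm of each nonzero singular value is
\begin{equation}\label{asymp}
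\lambda t+j\log t+O(1),
\end{equation}
where $(\lambda,j)$ belongs to a fixed finite set. Choose $\delta>0$ such that every positive $\lambda$ in this set exceeds $2\delta$. Put
\[
L_0(t)=\big\lceil(\log t\cdot\log D(t))^{1/2}\big\rceil,\qquad L(t)=L_0(t)/(QA_1).
\]
Then $L_0(t)/\log t\to\infty$ and $L_0(t)=o(\log D(t))$. In particular $L_0(t)=o(t)$. For a large $t_0$, let $T$ be the set of integers $t\ge t_0$ with $D_{\psi_t}(B_{s_t})\ge e^{A_1L(t)}$.

We check the hypotheses of Proposition \ref{criterion}. The first follows from Lemma \ref{cusp}. Let $t\in T$ and $\ell\le L(t)$. By \eqref{flag} and Lemma \ref{singular}, each $\sigma\in\Sigma(t,\ell)$ is within $O(\ell)$ of $\delta t$ or of one of the functions \eqref{asymp}. Since $\sigma\ge\delta t$ and $\ell=o(t)$, only positive $\lambda$ can occur. These finitely many functions increase at a rate bounded below, which gives \eqref{count}.

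It remains to make $T$ contain all large integers. Alice spends the other half of her allowance on completing the tasks $(t,L_0(t),L_0(t))$ for $t\ge t_0$. By \eqref{bern},
\begin{equation}\label{early}
D_{\psi_t}(B_n)\ge D(t)^{1/2}\qquad\text{if $n=O(L_0(t))$ and $t$ is large.}
\end{equation}
So these tasks are defined, by Lemma \ref{cusp}, and Lemma \ref{singular} applies to them. Their total cost is $\ll\sum_{t\ge t_0}e^{-\theta L_0(t)/Q}$, which is at most $\epsilon/2$ for large $t_0$.

By \eqref{asymp}, each critical scale of such a task is either at most $C_1L_0(t)$, for a constant $C_1$, or at least $2\delta t$. Put $n=\lceil(C_1+4)L_0(t)\rceil$. Then Lemma \ref{frozen}(ii) applies to the interval $[n,s_t]$. If $t\notin T$, some $p\in\PP$ has $\|\psi_tp\|_{B_{s_t}}\le e^{L_0(t)/Q}$, and hence $\|\psi_tp\|_{B_n}\le e^{L_0(t)/Q}+1$. This contradicts \eqref{early} for large $t$.
\end{proof}

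\subsection{The rank one case}
We prove both theorems at once, by an argument of the kind used in \cite{D} and \cite[\S5]{KW}. If $a_t$ is trivial, then $D(t)$ grows at most polynomially, and a diagonalizable $F$ is bounded, so there is nothing to prove. Otherwise $g_t=a_t$, since in rank one no nontrivial unipotent element commutes with $a_1$.

Suppose that $d\varphi\,\varphi^{-1}$ has no component of positive weight. Then $\varphi(M)\subset P(Y_F)\varphi(x_0)$ for any $x_0\in M$, in the notation of Lemma \ref{kempf}. Such a map is not semistable, and it satisfies $D(t)\ll\inf_{p\in\PP}|\psi_t(x_0)p|\ll1$. So under either hypothesis the largest weight $\lambda$ of $Y_F$ occurring in $d\varphi\,\varphi^{-1}$ is positive. Let $X^\lambda$ be the corresponding component, and remove its zero set from $M$.

For a large integer $t$, let $B$ be the ball at stage $\lceil\lambda t\rceil+n_1$, and let $z$ be its center. On $B$ we have $X_t=e^{\lambda t}(X^\lambda(z)+o(1))$ as $t\to\infty$. Therefore
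\begin{equation}\label{lin}
\psi_t(y)\psi_t(z)^{-1}=\exp\big(e^{\lambda t}X^\lambda(z)(y-z)\big)+o(1)\qquad(y\in B).
\end{equation}
Fix $n_1$ so that these elements change norms on $V$ by a factor of at most $2$.

Let $p_+$ and $p_-$ be the vectors $p_P$ of highest and lowest weight for $Y_F$. In the exterior power containing them, let $\Pi$ be the projection onto $\R p_+$ along the other weight spaces. By the Bruhat decomposition, $\Pi p_P=0$ only if $p_P\in\R p_-$. If $Y\ne0$ has positive weight, then $\exp Y$ does not preserve $\R p_-$. So $\Pi p_P$ and $\Pi\exp(Y)p_P$ cannot both vanish. By compactness and \eqref{lin},
\[
\|\Pi\psi_tp\|_B\gg|\psi_t(z)p|\qquad(p\in\PP).
\]
If some $p\in\PP$ has $|\psi_t(z)p|<\varepsilon_0$, Alice names the pair $(\Pi\psi_tp,h)$. By \S\ref{rk1} she names boundedly many pairs at each stage, which is allowed for a large constant $h$. She does this for all $t\ge t_0$.

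Let $x$ be the outcome. Choose $\varepsilon\in(0,\varepsilon_0/2)$ with $|\psi_{t_0}(x)p|\ge\varepsilon$ for all $p\in\PP$. Fix $p$, and suppose that $t>t_0$ is the first integer with $|\psi_t(x)p|<\varepsilon$. Then $|\psi_t(x)p|\gg\varepsilon$, and Alice named the pair for this $p$ and $t$. Hence for all $t'\ge t$,
\[
|\psi_{t'}(x)p|\gg|\Pi\psi_t(x)p|\gg e^{-h}\varepsilon.
\]
The trajectory is therefore bounded. This completes the proofs of Theorems \ref{growth} and \ref{semistable}. \qed

\section{Proof of Theorem \ref{general}}\label{gen}

We use the reduction in \cite[\S7.3]{KW}. It provides finitely many surjective homomorphisms $\varphi_i:G\to G_i$ with the following properties. Each $G_i$ is semisimple, centerfree and without compact factors. Each $\Gamma_i=\varphi_i(\Gamma)$ is an irreducible lattice. The map $\ggm\to\prod G_i/\Gamma_i$ is proper. By \cite[\S5]{KM}, $E(F,\infty)$ is thick only if, for every $i$, the lattice $\Gamma_i$ is uniform, or $\varphi_i(F)$ is bounded, or $\varphi_i(F)$ is non-quasiunipotent. This condition holds when $F$ is absolutely non-quasiunipotent.

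Assume the condition. In the first two cases every orbit in $G_i/\Gamma_i$ is bounded. In the third, $\varphi_i(G)=G_i$ is expanding in both directions of time, by \cite[Proposition 4.4]{KW}. Apply Lemma \ref{expgrowth} and Theorem \ref{growth} to $\varphi_i$, with $M=G$. Intersecting over $i$ and over the two directions, we see that the preimage of $E(F,\infty)$ in $G$ is HAW. Hence so is $E(F,\infty)$. Since HAW sets are thick, this proves (a).

By \cite[Theorem A2]{AGK2}, the set $E(F^+,\{z\})$ is HAW for every point $z$, provided that $\Ad g_1$ has an eigenvalue of modulus greater than $1$. As $G$ is unimodular, this applies to each $F_j$ in both directions. Part (b) follows by taking a countable intersection. \qed

\section{Concluding remarks}\label{concl}

\subsection{Manifolds of matrices}
Let $k=m+n$. For a real $m\times n$ matrix $Y$ put $u_Y=\left(\begin{smallmatrix}I_m&Y\\0&I_n\end{smallmatrix}\right)$. Given positive weights $\mathbf r,\mathbf s$ with $\sum r_i=\sum s_j=1$, let
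\[
g_t=\operatorname{diag}(e^{r_1t},\dots,e^{r_mt},e^{-s_1t},\dots,e^{-s_nt}).
\]
Then $Y$ is $(\mathbf r,\mathbf s)$-badly approximable exactly when $F^+u_Y\Z^k$ is bounded; see \cite[\S8]{KW}. Equal weights give the usual badly approximable matrices.

\begin{cor}
Let $M$ be a connected analytic manifold of $m\times n$ matrices.
\begin{itemize}
\item[(a)] Suppose that for every subspace $E\subset\R^k$ there is $Y\in M$ with $\dim\big((I_m\,|\,Y)E\big)\ge\frac mk\dim E$. Then the badly approximable matrices are HAW in $M$.
\item[(b)] Suppose that $1$ and all the minors of $Y$ are linearly independent on $M$. Then for all weights the $(\mathbf r,\mathbf s)$-badly approximable matrices are HAW in $M$.
\end{itemize}
\end{cor}

\begin{proof}
The finite center of $\SL_k(\R)$ plays no role. A maximal parabolic subgroup $P$ is the stabilizer of a subspace $E$. If $w\in\bigwedge^j\R^k$ represents $E$, then $|gp_P|\asymp|gw|^k$. For equal weights, $g_tu_Yw$ grows with exponent $i/m-(j-i)/n$, where $i=\dim\big((I_m\,|\,Y)E\big)$. So the hypothesis of (a) is semistability, and Theorem \ref{semistable} applies.

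In (b), the coordinates of $u_Yw$ are linear combinations of $1$ and the minors. Hence the vectors $u_Yw$ with $Y\in M$ have the same span as those with $Y$ arbitrary. By \cite[Proposition 4.7]{KW}, the group of all $u_Y$ is expanding, so $\{u_Y:Y\in M\}$ is too. Now apply Lemma \ref{expgrowth} and Theorem \ref{growth}.
\end{proof}

The hypothesis of (a) says that $M$ lies in no constraining pencil. This is the condition under which extremality of $M$ is proved in \cite{ABRS}. For $n=1$, part (b) is the theorem of Datta and Shao \cite{DS} on nondegenerate manifolds.

\subsection{Polynomial growth is not enough}
Let $F$ be a regular unipotent subgroup of $\SL_k(\R)$, and let $\varphi$ be the identity map of the group. Each $\bigwedge^j\R^k$ with $0<j<k$ is irreducible, and $g_t$ has norm $\gg|t|^{k-1}$ on it. So $D(t)\gg|t|^{k(k-1)}$ in both directions of time. But $E(F,\infty)$ is not thick in $\SL_k(\R)/\SL_k(\Z)$, by \cite[\S5]{KM}. Since $k$ is arbitrary, no fixed power of $t$ can serve as the hypothesis of Theorem \ref{growth}.

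\subsection{A line with exactly one badly approximable point}
Let $\vartheta=2^{1/3}$, so that $(\vartheta,\vartheta^2)$ is badly approximable. We show that for a residual set of $a\in\R$ it is the only badly approximable point on the line $\{(\vartheta+x,\vartheta^2+ax):x\in\R\}$.

Write the powers of the unit $u=\vartheta-1$ as $u^j=w_0+w_1\vartheta+w_2\vartheta^2$, with $w_i\in\Z$, and put $w=(w_1,w_2)$. The complex conjugates of $u$ have modulus $u^{-1/2}$. Their arguments are irrational multiples of $\pi$, since no positive power of $u$ is rational. So as $j\to\infty$ we have $u^j\le C|w|^{-2}$, and the directions of $w$ are dense. Fix a rational $x_0\ne0$. For $a=-(w_1+u^j/x_0)/w_2$ we have
\[
w_0+w_1(\vartheta+x)+w_2(\vartheta^2+ax)=u^j(1-x/x_0),
\]
and these values of $a$ are dense in $\R$. For $i\in\mathbb N$, consider the set of $a$ for which some integer vector with $w\ne0$ makes the left side smaller than $2Ci^{-1}|w|^{-2}$ in absolute value whenever $|x/x_0-1|\le1/i$. This set is open and dense. If $a$ lies in all these sets, as $x_0$ and $i$ vary, then no $x\ne0$ gives a badly approximable point.

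\subsection{What remains open}
When $\rank_\Q G<\rank_\R G$, the argument for Theorem \ref{semistable}(b) shows only that a necessary condition is that no $p\in G\PP$ has $\varphi(M)p\subset V^<$. We do not know whether this weaker condition is sufficient. We have also used analyticity throughout, and we do not treat manifolds of finite smoothness.

\end{document}
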